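# Short proofs of quantum semisimplicity and monodromy for hyperplane sections of (co)adjoint varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benedetti, Billi and Perrin described the monodromy of smooth hyperplane sections of (co)adjoint varieties. They used it to prove that a smooth hyperplane section of $\mathrm{IGr}(2,6)$ has generically semisimple big quantum cohomology. We give short, mutually independent proofs of both theorems. The semisimplicity proof uses a parity argument and one non-zero four-point invariant, and it works for $\mathrm{IGr}(2,2n)$ for all $n\ge3$. The monodromy proof determines the monodromy group exactly in every type.

## 1. Introduction

Let $G$ be a simply connected simple complex group with Weyl group $W$. Let $\nabla$ be the irreducible representation whose highest weight is the highest root or the highest short root. The closed orbit $X\subset\mathbb P(\nabla)$ is the *adjoint* or *coadjoint* variety, respectively. In type $C_n$ the coadjoint variety is $\mathrm{IGr}(2,2n)$.

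Let $\aleph$ be the $W$-orbit of the highest weight, and let $\Pi$ be the set of simple roots in $\aleph$. It spans a connected simply laced Dynkin diagram, with root lattice $\Lambda_\aleph$ and Weyl group $W_\aleph\subset W$.

For a smooth hyperplane section $\iota\colon Y\hookrightarrow X$, the *ambient* cohomology is $\operatorname{im}\iota^*$ and the *vanishing* cohomology is $\ker\iota_*$. We write $\mathrm{Mon}(Y)$ for the monodromy group of the family of all smooth hyperplane sections. We write $\mathrm{BQH}(Y)$ for the big quantum cohomology, and $\mathrm{BQH}_\eta(Y)$ for its restriction to the line spanned by a class $\eta$.

**Theorem 1.** *Let $n\ge3$ and let $Y\subset\mathrm{IGr}(2,2n)$ be a smooth hyperplane section. Then $\mathrm{BQH}_\eta(Y)$ is generically semisimple for some vanishing class $\eta$. Hence $\mathrm{BQH}(Y)$ is generically semisimple.*

For $n=3$, the category $D^b(Y)$ has a full exceptional collection [K, §10]. So Dubrovin's conjectured equivalence between these two properties holds for $Y$.

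**Theorem 2.** *For every (co)adjoint $X$, the integral vanishing cohomology of $Y$ is isometric to $\Lambda_\aleph$, up to an overall sign. The group $\mathrm{Mon}(Y)$ is $W_\aleph$, acting on this lattice by its reflection representation and trivially on the ambient cohomology. In particular, the vanishing cohomology is the only non-trivial irreducible summand of $H^*(Y,\mathbb Q)$.*

**Corollary 3.** *For every (co)adjoint $X$ and every ambient class $\eta$, if the ambient part of $\mathrm{BQH}_\eta(Y)$ is generically semisimple, then so are $\mathrm{BQH}_\eta(Y)$ and $\mathrm{BQH}(Y)$.*

### Previous results

Benedetti and Perrin [BP] found the cell decomposition of $Y$, its middle intersection form and its quantum Chevalley formula. They conjectured that $\mathrm{BQH}(Y)$ is always generically semisimple. Galkin, Leung, Li and Xiong [GLLX] studied the monodromy in simply laced types by Springer theory. They also used gradings to show that the *small* quantum cohomology in Theorem 1 is not semisimple.

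Benedetti, Billi and Perrin [BBP] proved:

- Theorem 1 for $n=3$;
- that $\mathrm{Mon}(Y)$ lies between $W_\aleph$ and its extension by diagram automorphisms, and equals $W_\aleph$ if $G$ is simply laced or there are no such automorphisms;
- Corollary 3 under restrictions on the type or on the degree of $\eta$.

Theirs is the only earlier proof of the case $n=3$ that I know. It uses a presentation of the small quantum ring and a table of three- and four-point invariants, partly obtained by computer. It then computes two $12\times12$ matrices to second order and analyses the Puiseux expansions of eigenvalues. Their monodromy proof uses equivariant localization and the formulas of [BP].

### What is new

Following [BBP], we deform along a vanishing class; see also [H] for the use of monodromy in such directions. Our main observation is that this deformation preserves the parity of complex degrees, and that the even and odd parts have equal dimension. It therefore suffices to diagonalize the action of the even part on the odd part. This is a first-order problem, and it reduces to Rolle's theorem.

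For Theorem 2, we use Schubert varieties that lie in every torus-invariant smooth section. The classical Chevalley formula and unimodularity then give both the Weyl group action and the lattice.

To my knowledge, Theorem 1 for $n\ge4$ and the remaining cases of Theorem 2 and Corollary 3 are new. No result of [BBP], [BP] or [GLLX] is used in the proofs. We use only the Gromov–Witten axioms [KM], Lefschetz and Picard–Lefschetz theory [V], the Białynicki-Birula decomposition [BB], classical Schubert calculus, and the quantum Pieri rule for the hyperplane class of a Grassmannian [B]. The presentation of the small quantum ring in [BBP] is not needed, and we do not reprove it.

## 2. Proof of Theorem 1

In this section $A^k(-)=H^{2k}(-,\mathbb C)$. The words *degree*, *even* and *odd* refer to $k$, and $(\ ,\ )$ is the Poincaré pairing.

### 2.1. The algebraic criterion

**Lemma 4.** *Let $R=R_{\rm ev}\oplus R_{\rm odd}$ be a commutative $\mathbb Z/2$-graded Frobenius algebra over an algebraically closed field $K$ of characteristic zero. Suppose that the two parts are orthogonal and both have dimension $N$. If $R_{\rm ev}$ acts on $R_{\rm odd}$ with $N$ distinct characters, then $R$ is semisimple.*

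*Proof.* Since $R_{\rm ev}$ has $N$ distinct characters, it is $K^N$. Its primitive idempotents $e_i$ split $R$ into mutually orthogonal factors $Ke_i\oplus Kx_i$, with $x_i$ odd. Non-degeneracy gives $(x_i^2,1)=(x_i,x_i)\ne0$. So $x_i^2$ is a non-zero multiple of $e_i$, and each factor is $K\times K$. ∎

### 2.2. Cohomology and lines

Put $m=2n-3\ge3$ and $\mathrm{Gr}=\mathrm{Gr}(2,2n)$. In this section $\iota$ denotes the embedding $Y\hookrightarrow\mathrm{Gr}$, and $h$ is the hyperplane class. The variety $Y$ has dimension $2m$ and index $m+1$, while $\mathrm{Gr}$ has dimension $2m+2$ and index $m+3$.

By deformation invariance we may take $Y$ general. The normal form of a general pair of skew forms gives $\mathbb C^{2n}=E_1\oplus\dots\oplus E_n$, where $E_i$ is a plane with area form $\omega_i$. Then $Y$ consists of the planes isotropic for $\sum\omega_i$ and $\sum\lambda_i\omega_i$, where the $\lambda_i$ are distinct. Put $E_i^\perp=\bigoplus_{j\ne i}E_j$.

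By the Lefschetz theorems, $H:=H^*(Y,\mathbb C)=\bigoplus A^k(Y)$ is the orthogonal sum of $\operatorname{im}\iota^*$ and $V:=\ker\iota_*\subset A^m(Y)$. These are the ambient and vanishing parts. The map $\iota^*$ is bijective in degrees below $m$ and injective in degree $m$. The map $\iota_*\colon A^k(Y)\to A^{k+2}(\mathrm{Gr})$ is bijective for $k>m$. In particular $hV=0$.

We have $\dim A^k(\mathrm{Gr})=\lfloor k/2\rfloor+1$ for $k\le m$. So $H_{\rm ev}$ has dimension $n(n-1)$, and the ambient part of $H_{\rm odd}$ has dimension $(n-1)^2$. A maximal torus of $\prod \mathrm{SL}(E_i)$ has $4\binom n2$ fixed points on $Y$, namely the coordinate planes other than the $E_i$. Thus $\dim H=2n(n-1)$, and
$$\dim H_{\rm ev}=\dim H_{\rm odd}=n(n-1),\qquad \dim V=n-1. \tag{1}$$

For $0\ne a\in E_i$, the variety $Y$ contains the linear space
$$P_a=\{\langle a,w\rangle: 0\ne w\in E_i^\perp\}\cong\mathbb P^m .$$
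Its class $p_i\in A^m(Y)$ depends only on $i$. If $a,a'$ is a basis of $E_i$, then $P_a\cap P_{a'}=\emptyset$. If $b\in E_j$ with $j\ne i$, then $P_a\cap P_b$ is one reduced point. Hence $(p_i,p_j)=1-\delta_{ij}$, and the $p_i$ are independent. They have the same image under $\iota_*$, so (1) gives
$$V=\Big\{x=\sum x_ip_i:\ \sum x_i=0\Big\},\qquad (x,p_i)=-x_i,\qquad (x,y)=-\sum x_iy_i \tag{2}$$
for $x,y\in V$.

A Gromov–Witten invariant $\langle\gamma_1,\dots,\gamma_k\rangle_d$ of $Y$ vanishes unless
$$\sum\deg\gamma_i=2m+k-3+d(m+1). \tag{3}$$

Lines in $\mathrm{Gr}$ are parametrized by the variety $\mathrm{Fl}$ of flags $F_1\subset F_3\subset\mathbb C^{2n}$. Let $\mathcal E$ be the rank two bundle on $\mathrm{Fl}$ with fibres $H^0(\ell,\mathcal O(1))$. The variety $F$ of lines in $Y$ is the zero scheme of a general section of the globally generated bundle $\mathcal E^{\oplus2}$. It is therefore smooth of the expected dimension $3m-2$. If $\pi\colon C\to F$ is the universal line, then
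$$\langle\gamma_1,\dots,\gamma_k\rangle_1=\int_F\widehat\gamma_1\cdots\widehat\gamma_k,\qquad \widehat\gamma:=\pi_*\mathrm{ev}^*\gamma .$$

### 2.3. The four-point invariant

Let $\sigma\in A^2(Y)$ be the Schubert class of planes meeting a fixed subspace of codimension three. It is the degree two part of $1/c(\mathcal U)$, where $\mathcal U$ is the tautological bundle.

**Lemma 5.** *The invariant $\langle\sigma,p_i,p_j,p_k\rangle_1$ is $1$ if $i=j=k$, and $0$ otherwise.*

*Proof.* If the indices are not all equal, choose independent vectors $a\in E_i$, $b\in E_j$, $c\in E_k$. A line meeting $P_a$, $P_b$ and $P_c$ has $F_3=\langle a,b,c\rangle$. It misses the representative of $\sigma$ defined by a complement of $\langle a,b,c\rangle$. So the invariant is zero.

Now let $a,a'$ be a basis of $E_i$. The smooth $3m$-dimensional variety $C\times_FC$ parametrizes lines of $Y$ with two points, $F_1\subset U,U'\subset F_3$. The conditions $U\in P_a$ and $U'\in P_{a'}$ are equivalent to
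$$F_1\subset E_i^\perp,\qquad U=F_1\oplus\mathbb Ca,\qquad U'=F_1\oplus\mathbb Ca',\qquad F_3=F_1\oplus E_i .$$
This equivalence holds for families over any base scheme. So the conditions cut out a reduced copy of $\mathbb P(E_i^\perp)$, which has the expected codimension $2m$. Therefore $\widehat p_i^{\,2}=[\mathbb P(E_i^\perp)]$ on $F$.

The universal line over this locus is $Z=\mathbb P(E_i)\times\mathbb P(E_i^\perp)$. Let $u,v$ be its two hyperplane classes. On $Z$ we have $\mathcal U=\mathcal O(-u)\oplus\mathcal O(-v)$ and $u^2=0$. Hence $h=u+v$, $\sigma=uv+v^2$ and $\widehat\sigma=v$. The class $u$ is represented by $P_a\subset Z$. For $x\in V$, using $hx=0$, we get
$$\langle\sigma,p_i,p_i,x\rangle_1=\int_Zvx=\int_Z(h-u)x=-(x,p_i)=x_i .$$
Take $x=p_i-p_j$ with $j\neq i$, and use the vanishing already proved. ∎

### 2.4. The small quantum product

Let $\circ$ denote the small quantum product at $q=1$. Part (b) of the next lemma also follows from the results of [BP]; we give a direct proof.

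**Lemma 6.**

*(a) $h\circ V=\sigma\circ V=0$.*

*(b) Multiplication by $h\circ h$ has at least $(n-1)^2$ distinct non-zero eigenvalues on $H_{\rm odd}$.*

*Proof.* (a) Interchange $\lambda_i$ and $\lambda_j$ along a path of distinct tuples, and then interchange $E_i$ and $E_j$. This exchanges $p_i$ with $p_j$ and fixes the ambient classes. By deformation invariance, an invariant vanishes if one insertion is $p_i-p_j$ and the others are ambient.

So for $\gamma\in\{h,\sigma\}$, the space $\gamma\circ V$ is orthogonal to the ambient classes. It is also orthogonal to $V$ by (3), since $m+1\ge4$ does not divide $\deg\gamma$.

(b) We compare $Y$ with $\mathrm{Gr}$. On both varieties, two-point invariants of degree $d\ge2$ vanish for dimension reasons. On $\mathrm{Gr}$ we therefore have $h\circ a=ha+Qa$, where $(Qa,b)=\langle a,b\rangle_1^{\mathrm{Gr}}$. The operator $Q$ lowers degrees by $m+2$.

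Let $a,b$ be classes on $\mathrm{Gr}$ of total degree $3m$. Integrating over the fibre square of the universal line over $\mathrm{Fl}$, with subscripts indicating the two points, we have
$$\langle\iota^*a,\iota^*b\rangle^Y_1=\int a_1b_2\,c_2(\mathcal E)^2=\int a_1b_2\,h_1^2h_2^2=\langle h^2a,h^2b\rangle_1^{\mathrm{Gr}} .$$
To see the middle equality, note that evaluation at the two points identifies $\mathcal E$ with $\mathcal O(h_1)\oplus\mathcal O(h_2)$ off the diagonal. So $c_2(\mathcal E)^2-h_1^2h_2^2$ is pushed forward from the diagonal. There $a_1b_2$ restricts to the pullback of $ab$, which is zero because $3m>\dim\mathrm{Gr}$.

Since $\iota_*\iota^*a=h^2a$, this and (a) give
$$h\circ y=hy+\iota^*Q\,\iota_*y\qquad\text{for all ambient }y. \tag{4}$$

For $0\le k\le m$, define injective maps
$$\varphi_k\colon A^k(\mathrm{Gr})\oplus A^{k+m+3}(\mathrm{Gr})\to H,\qquad a+\iota_*y\mapsto\iota^*a+y\quad(y\in A^{k+m+1}(Y)).$$
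For $k<m$ we have $Qa=Q(h^2a)=0$, so (4) gives $h\circ\varphi_k(c)=\varphi_{k+1}(h\circ c)$. For $k=m$ the second summand is zero, and (4) gives
$$h\circ\varphi_m(a)=\varphi_0\big(Q(h^2a)+h^3a\big)=\varphi_0(h^{\circ3}\circ a).$$
Thus $\varphi_0$ intertwines $h^{\circ2n}$ on $\mathrm{Gr}$ with $h^{\circ(2n-2)}$ on $Y$. As $\varphi_0(1)=1$, these two elements have the same minimal polynomial.

The quantum Pieri rule [B] on $\mathrm{Gr}$ reads
$$h\circ\sigma_{r,s}=\sigma_{r+1,s}+\sigma_{r,s+1}+\delta_{r,2n-2}\,\sigma_{s-1,0},$$
where $\sigma_{r,s}=0$ unless $2n-2\ge r\ge s\ge0$. Under the usual identification $\sigma_{r,s}=z^{r+1}\wedge z^s$, this is the action of $z$ by the Leibniz rule on $\bigwedge^2\big(\mathbb C[z]/(z^{2n}+1)\big)$. Its eigenvalues are the sums of two distinct roots of $z^{2n}+1$. Their absolute values include the distinct positive numbers $2\cos(k\pi/2n)$ for $1\le k\le n-1$.

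Hence $h^{\circ(2n-2)}$ has at least $n-1$ distinct non-zero eigenvalues on $H$. The product $\circ$ on $H$ is graded modulo $2n-2$, so the spectrum of $h$ is stable under multiplication by $(2n-2)$-th roots of unity. Therefore $h$ has at least $2(n-1)^2$ distinct non-zero eigenvalues $\mu$.

Since $h$ exchanges the two parities, an eigenvector for such a $\mu$ has non-zero odd part. That odd part is an eigenvector of $h\circ h$ with eigenvalue $\mu^2$. ∎

### 2.5. End of the proof

Choose distinct rational numbers $\eta_1,\dots,\eta_n$ with sum zero, and put $\eta=\sum\eta_ip_i\in V$. Give $R=H[[t]]$ the quantum product at $t\eta$ and $q=1$:
$$(a\star b,c)=\sum_{d,k\ge0}\frac{t^k}{k!}\langle a,b,c,\underbrace{\eta,\dots,\eta}_{k}\rangle_d .$$
By (3), only finitely many $d$ contribute for each $k$. Generic semisimplicity means that the discriminant of the trace form is non-zero, so it suffices to prove it for this specialization.

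Since $m$ is odd, (3) shows that $(a\star b,c)=0$ unless $\deg a+\deg b+\deg c$ is even. So $R$ is $\mathbb Z/2$-graded, with orthogonal parts. By (1), both parts have rank $n(n-1)$.

By (1) and Lemma 6, the operator $h\circ h$ on $H_{\rm odd}$ has exactly $(n-1)^2$ non-zero eigenvalues, all simple, and its generalized kernel is $V$. Apply Hensel's lemma to the characteristic polynomial of $h\star h$. This gives a decomposition of $R_{\rm ev}$-modules
$$R_{\rm odd}=M\oplus M_1\oplus\dots\oplus M_{(n-1)^2},\qquad M/tM=V,$$
in which each $M_i$ has rank one. The eigenvalue of $h\star h$ on $M_i$ occurs on no other summand. It remains to separate the characters occurring in $M$.

By Lemma 6(a), $\sigma$ acts on $M$ as $tB$ for some endomorphism $B$. Let $B_0\in\operatorname{End}V$ be its reduction modulo $t$. If $\tilde x,\tilde y\in M$ lift $x,y\in V$, then
$$(\sigma\circ\tilde x,\tilde y)=\big(\sigma\circ(\tilde x-x),\ \tilde y-y\big)=O(t^2).$$
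Now take the coefficient of $t$ in $(\sigma\star\tilde x,\tilde y)$. Only $d=1$ contributes, by (3), and Lemma 5 gives
$$(B_0x,y)=\langle\sigma,x,y,\eta\rangle_1=\sum_i\eta_ix_iy_i .$$

By Rolle's theorem, the derivative of $\prod_i(z-\eta_i)$ has $n-1$ distinct roots, all different from the $\eta_i$. For each such root $z$, put $x_i=1/(\eta_i-z)$. Then $\sum x_i=0$ and $\eta_ix_i=1+zx_i$. By (2),
$$(B_0x,y)=z\sum x_iy_i=-z\,(x,y)\qquad\text{for all }y\in V.$$
So $B_0$ has $n-1$ distinct eigenvalues.

Let $K$ be an algebraic closure of $\mathbb C((t))$. Then $\sigma$ has $n-1$ distinct eigenvalues on $M\otimes K$. Hence $R_{\rm ev}\otimes K$ acts on $R_{\rm odd}\otimes K$ with $(n-1)^2+(n-1)=n(n-1)$ distinct characters. By Lemma 4, $R\otimes K$ is semisimple. ∎

**Remark.** For $n=3$, the vanishing classes of [BBP] are $\Gamma_1=p_2-p_1$ and $\Gamma_2=p_2-p_3$, and their degree two class is $\sigma'=h^2-\sigma$. Lemma 5 and their identity $\langle h^2,\Gamma_1,\Gamma_1,\Gamma_2\rangle_1=0$ give $\langle\sigma',\Gamma_1,\Gamma_1,\Gamma_2\rangle_1=-1$, whereas they obtain $6$. The difference comes from the last of their geometric line counts, where there is one line rather than none. With that value their formulas also give $-1$.

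## 3. Proof of Theorem 2

We return to a general (co)adjoint variety $X$, with $\iota\colon Y\hookrightarrow X$. We use integer coefficients and identify homology with cohomology. Fix a maximal torus and a Borel subgroup $T\subset B\subset G$. The basis in Step 2 and formula (5) appear in [BP]; we derive them directly.

**Step 1: Schubert cells.** The $T$-fixed points of $X$ are the weight lines $x_\lambda=[v_\lambda]$ for $\lambda\in\aleph$. Let $\Omega_\lambda=Bx_\lambda$ and $X_\lambda=\overline{\Omega_\lambda}$. The tangent weights of $X$ at $x_\lambda$ are the roots $\gamma$ with $(\gamma,\lambda)<0$, and $d(\lambda)=\dim\Omega_\lambda$ counts the positive ones. Recall that $s_\beta X_\lambda=X_\lambda$ whenever $\beta$ is simple and $(\beta,\lambda)\le0$.

For $\alpha\in\Pi$, the involution $\gamma\mapsto-s_\alpha\gamma$ permutes the tangent weights at $x_\alpha$. It fixes $-\alpha$ and exchanges positive and negative roots among the others. Hence $\dim X=2m+1$ for some $m$, and $d(\alpha)=m$.

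If $\lambda\in\aleph$ is positive but not simple, choose a simple root $\beta$ with $(\beta,\lambda)>0$. Then $s_\beta\lambda$ is positive of smaller height, and $d(s_\beta\lambda)=d(\lambda)+1$. By induction, $d(\lambda)<m$. Finally, $d(-\lambda)=2m+1-d(\lambda)$. So the Schubert varieties of dimension $m$ are the $X_\alpha$, and those of dimension $m+1$ are the $X_{-\alpha}$, for $\alpha\in\Pi$.

The Chevalley formula states that
$$h\cdot[X_\lambda]=\sum_\gamma|\langle\lambda,\gamma^\vee\rangle|\,[X_{s_\gamma\lambda}],$$
summed over the positive roots $\gamma$ with $d(s_\gamma\lambda)=d(\lambda)-1$. For $\alpha,\beta\in\Pi$, the equation $s_\gamma(-\alpha)=\beta$ holds exactly when $\gamma=\alpha=\beta$, or when $\alpha,\beta$ are adjacent and $\gamma=\alpha+\beta$. Thus
$$h\cdot[X_{-\alpha}]=\sum_{\beta\in\Pi}c_{\alpha\beta}[X_\beta],\qquad c_{\alpha\beta}:=|\langle\alpha,\beta^\vee\rangle| .$$

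**Step 2: a basis of the middle homology.** Let $e_\gamma$ denote a root vector. Let $S$ be the set of $T$-invariant linear forms $f$ on $\nabla$ such that $f(e_{-\lambda}v_\lambda)\ne0$ for all $\lambda\in\aleph$. The vectors $e_{-\lambda}v_\lambda$ are non-zero and have weight zero. So $S$ is non-empty, connected and $W$-stable.

For $f\in S$, the section $Y_f=X\cap\{f=0\}$ contains every $x_\lambda$ and is smooth there. By the Borel fixed point theorem it is smooth everywhere. All smooth hyperplane sections lie in one connected family, so we may take $Y=Y_f$.

The sets $Y\cap\Omega_\lambda$ are the Białynicki-Birula cells of $Y$. They are affine spaces, and the classes of their closures form a basis of $H_*(Y)$. There are two cases.

- If $\lambda>0$, then $Bv_\lambda$ has no component of weight zero. So $X_\lambda$ and all its $W$-translates lie in $Y_f$, *for every* $f\in S$.
- If $\lambda<0$, the direction $e_{-\lambda}v_\lambda$ is tangent to $\Omega_\lambda$. So $\Omega_\lambda$ meets $Y$ transversally at $x_\lambda$, and the cell has dimension $d(\lambda)-1$.

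The $m$-dimensional cells are therefore indexed by $\pm\alpha$ with $\alpha\in\Pi$. The variety $X_{-\alpha}$ is stable under $B$ and $s_\alpha$, so it contains $X_\alpha$ and $s_\alpha X_\alpha$. The latter is irreducible of dimension $m$, lies in $Y$ and contains $x_{-\alpha}$. Hence it is the closure of $Y\cap\Omega_{-\alpha}$.

It follows that the classes
$$a_\alpha=[X_\alpha],\qquad \delta_\alpha=[s_\alpha X_\alpha]-[X_\alpha]\qquad(\alpha\in\Pi)$$
form a basis of $H_{2m}(Y)$. Translates have the same class in $X$, so the $\delta_\alpha$ form a basis of $L:=\ker\iota_*$.

The ambient class $b_\alpha=\iota^*[X_{-\alpha}]$ is represented by the divisor of $f$ on $X_{-\alpha}$. This divisor contains $s_\alpha X_\alpha$ with multiplicity one, by transversality. Its other components lie in the boundary, so they are among the $X_\beta$. Pushing forward to $X$ and using Step 1 determines their multiplicities:
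$$b_\alpha=\delta_\alpha+\sum_{\beta\in\Pi}c_{\alpha\beta}a_\beta. \tag{5}$$
In particular, the $a_\alpha$ and $b_\alpha$ also form a basis of $H_{2m}(Y)$.

**Step 3: the Weyl group action.** For $w\in W$, choose a representative $\dot w\in G$. Let $\rho(w)$ be the map $\dot w_*\colon H_{2m}(Y_f)\to H_{2m}(Y_{wf})$ followed by parallel transport along a path in $S$ from $wf$ to $f$. Since $G$ is connected, $\dot w_*$ is itself a parallel transport. So $\rho(w)$ is a monodromy operator, and it fixes the $b_\alpha$.

The varieties $w'X_\alpha$, for $w'\in W$, lie in every fibre over $S$. Therefore $\rho(w)[w'X_\alpha]=[ww'X_\alpha]$. These classes span $H_{2m}(Y)$, so $\rho$ is independent of the choices and is a homomorphism.

A simple reflection $s_\alpha$ fixes $a_\beta$ for all $\beta\ne\alpha$. Hence it acts trivially if $\alpha\notin\Pi$. If $\alpha\in\Pi$, it sends $a_\alpha$ to $a_\alpha+\delta_\alpha$, and (5) gives
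$$\rho(s_\alpha)\delta_\beta=\delta_\beta-c_{\alpha\beta}\delta_\alpha. \tag{6}$$

**Step 4: the lattice.** The class $\delta_\alpha$ is orthogonal to every $b_\beta$, by the projection formula. It is orthogonal to $a_\beta$ for $\beta\ne\alpha$, because $\rho(s_\alpha)$ negates $\delta_\alpha$ and fixes $a_\beta$.

But $\delta_\alpha$ belongs to a basis of the unimodular lattice $H_{2m}(Y)$. Therefore $(\delta_\alpha,a_\alpha)=-\varepsilon_\alpha$ for some sign $\varepsilon_\alpha$. By (5),
$$(\delta_\alpha,\delta_\beta)=\varepsilon_\alpha c_{\alpha\beta}.$$
The pairing is symmetric and $\Pi$ is connected, so all the $\varepsilon_\alpha$ are equal.

Send $\alpha$ to $\pm\delta_\alpha$, with signs alternating along the tree $\Pi$. This turns $(c_{\alpha\beta})$ into the Cartan matrix, so it is an isometry $\Lambda_\aleph\cong L$ up to an overall sign. By (6), $\rho|_{W_\aleph}$ becomes the reflection representation.

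**Step 5: there is no further monodromy.** Outside the middle degree, the monodromy is trivial by the Lefschetz hyperplane theorem. In the middle degree it fixes the ambient classes, which rationally complement $L$. So it acts faithfully on $L$.

Since $\dim Y$ is even, Picard–Lefschetz theory [V, Chapter 3] says that $\mathrm{Mon}(Y)$ is generated by reflections in classes $\delta\in L$ with $(\delta,\delta)=\pm2$. In a simply laced root lattice, the vectors of square $2$ are the roots. Hence $\mathrm{Mon}(Y)\subset W_\aleph$, and Steps 3 and 4 give equality. ∎

This also recovers the description in [BBP] of the braid group action for the family of $T$-invariant sections modulo $W_\aleph$. A loop in its base lifts to a path from $wf$ to $f$, with $w\in W_\aleph$, and its monodromy is $\rho(w)$ by definition. So that action factors through the reflection representation of $W_\aleph$.

## 4. Proof of Corollary 3

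Let $R$ be $\mathrm{BQH}_\eta(Y)$ over the fraction field of its coefficient ring. Since $\eta$ is ambient, the finite group $\mathrm{Mon}(Y)$ acts on $R$ by algebra automorphisms preserving the pairing. By Theorem 2, the invariant subalgebra is the ambient part, which is reduced by hypothesis.

Let $r\in R$ be nilpotent. Its average over the group is nilpotent and invariant, hence zero. So $(r,1)=0$. Applying this to the nilpotent element $r\star r'$ gives $(r,r')=0$ for every $r'\in R$. Therefore $r=0$, and $R$ is semisimple. As $\mathrm{BQH}_\eta(Y)$ is a specialization of $\mathrm{BQH}(Y)$, the latter is generically semisimple too. ∎
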